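\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[The geometry of dilation spaces]{The Geometry of Dilation Spaces for Operator-Valued Measures and Normal Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46G10, 47A20; Secondary 46B07, 46B22, 46L10}
\keywords{operator-valued measures, dilations, normal maps, dual spaces, cotype}

\begin{abstract}
Han, Larson, Liu and Liu proved that every operator-valued measure dilates to a projection-valued measure on some Banach space. We show that, over a countably generated $\sigma$-algebra, this space can be taken to be a separable dual whenever the initial space is one. For measures on a Hilbert space it can be built from $L_2$-spaces with a lower $2$-estimate, and then it does not contain $c_0$. On the other hand, there is a measure on $\ell_2$ with no dilation of finite cotype. We also settle the normal dilation conjecture of the same authors: it holds for a von Neumann algebra exactly when the algebra is finite. Finally we identify the algebras whose normal maps always have reflexive dilations, dilations of finite cotype, or normal Jordan dilations.
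\end{abstract}

\maketitle

\section*{Introduction}

A \emph{dilation system} for an operator-valued measure (OVM) $E:\Sigma\to B(X,Y)$ consists of a Banach space $Z$, a projection-valued measure $F:\Sigma\to B(Z)$, and bounded operators $T:X\to Z$ and $S:Z\to Y$ with $E(B)=SF(B)T$ for all $B\in\Sigma$. The main theorem of Han, Larson, Liu and Liu \cite[Theorem A]{HLLL} is that such a system always exists. It asserts nothing about the geometry of $Z$. We ask which properties $Z$ can be required to have, both for measures and for normal maps on von Neumann algebras.

The strongest earlier results that we know are due to Freeman, Hu, Liu and Shen \cite{FHLS}, who extend work of Beanland, Freeman and Liu \cite{BFL} on Schauder frames. For a probability OVM on $X$ that has a \emph{cyclic} dilation, they show that reflexivity and the absence of $c_0$ or $\ell_1$ pass from $X$ to a suitable $Z$. Without cyclicity they obtain reflexive dilations under a local variation condition, which covers measures on $2^{\N}$, and they find a measure on $\ell_2$ with no reflexive dilation. Our first result (proved in Section 2.1) needs neither cyclicity nor a variation condition.

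\begin{mainthm}\label{A}
Let $E:\Sigma\to B(X,Y)$ be an OVM. Suppose that $X$ is isomorphic to a complemented subspace of a separable dual space, and that $\Sigma$ is countably generated modulo the $E$-null sets. Then $E$ has a dilation system in which $Z$ is a separable dual space and $F$ is a probability measure whose values are weak*-continuous contractive projections. If $X=Y$ and $E(\Omega)=I$, both hypotheses are necessary for this conclusion.
\end{mainthm}

In particular $Z$ has the Radon--Nikod\'ym property (RNP) and does not contain $c_0$. The theorem applies to every separable reflexive $X$, with $Y$ arbitrary. For a Hilbert space $H$, always assumed separable, we obtain a concrete substitute for Naimark's theorem over any $\sigma$-algebra.

\begin{mainthm}\label{B}
Every OVM $E:\Sigma\to B(H)$ has a dilation system in which $Z$ has an unconditional Schauder decomposition $(Z_j)$ with the following properties.
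\begin{enumerate}
\item[(i)] Each $Z_j$ is $\sqrt{10}$-isomorphic to a space $L_2(\mu_j)$, on which $F(B)$ acts as multiplication by $\chi_B$.
\item[(ii)] The coordinate projections satisfy $\sum_k\|P_{A_k}z\|^2\le\|z\|^2$ for disjoint sets of indices $A_k$.
\end{enumerate}
Thus $Z$ is a dual space with the RNP that contains neither $c_0$ nor any $\ell_p$ with $p>2$.
\end{mainthm}

It is natural to hope for more, namely that $Z$ can be taken to have cotype $2$, or at least finite cotype. This fails even for purely atomic measures.

\begin{mainthm}\label{C}
There is an operator-valued probability measure $E:2^{\N}\to B(\ell_2)$ such that every dilation space of $E$ contains the spaces $\ell_\infty^n$ uniformly.
\end{mainthm}

So $c_0$ can always be avoided, while its finite-dimensional pieces cannot. This measure has a reflexive dilation but no superreflexive one. We also show that a $B(H)$-valued measure has a dilation on a Banach lattice only if it has a Hilbertian dilation (Theorem \ref{lattice}). Cyclic dilations give lattice dilations, so on Hilbert space the cyclic theory of \cite{FHLS} concerns only completely bounded measures.

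The introduction of \cite{HLLL} conjectures that a normal map from a separably acting von Neumann algebra into $B(H)$ dilates to a normal homomorphism on a separable Banach space; see also Problems D and E there. Normal dilations were obtained for abelian algebras in \cite{HLLL,HLL}. We determine the exact range of the conjecture, together with its reflexive and finite cotype versions.

\begin{mainthm}\label{D}
Let $M$ be a von Neumann algebra.
\begin{enumerate}
\item[(i)] Every normal map $M\to B(\ell_2)$ has a normal dilation if and only if $M$ is finite. In that case $Z$ can be taken to be a dual space with the RNP, and separable if $M_*$ is separable. Otherwise some normal map has neither a normal nor a separable dilation.
\item[(ii)] Every normal map $M\to B(\ell_2)$ has a reflexive dilation if and only if $M$ is an $\ell_\infty$-sum of matrix algebras.
\item[(iii)] Every normal map $M\to B(\ell_2)$ has a dilation of finite cotype if and only if $M$ is finite-dimensional.
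\end{enumerate}
\end{mainthm}

The counterexample in (i) is the transpose map, which is a Jordan homomorphism. Han, Hu, Larson and Liu \cite{HHLL} asked whether every countably additive $B(X)$-valued quantum measure dilates to a countably additive projection-valued one. In their setting this amounts to asking for a normal Jordan dilation. They gave a positive answer for Schur spaces, for $\ell_p$ with $p<2$, and for measures of bounded $p$-variation. In general the answer is negative.

\begin{mainthm}\label{E}
A von Neumann algebra $M$ is finite if and only if, for every Banach space $X$, every normal map $M\to B(X)$ has the form $S\pi(\cdot)T$ with $\pi:M\to B(Z)$ a bounded normal Jordan homomorphism.
\end{mainthm}

Section 1 collects the tools that we use. Section 2 contains the dilation theorems for measures, and Section 3 those for maps. The counterexamples are constructed in Section 4.

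\section{Preliminaries}

Scalars are complex, $B_X$ is the closed unit ball of $X$, and $\Av$ denotes an average.

\subsection{Normal maps and measures}
Let $M$ be a von Neumann algebra. A bounded linear map $\phi:M\to B(X,Y)$ is \emph{normal} if each functional $a\mapsto y^*(\phi(a)x)$ is normal. This agrees with the definition in \cite{HLLL}, because $M_*$ is norm closed. A \emph{dilation} of $\phi$ is a factorization $\phi=S\pi(\cdot)T$, where $\pi:M\to B(Z)$ is a bounded homomorphism. We call it normal if $\pi$ is normal. The homomorphisms that we construct are unital and contractive. Our counterexamples assume neither property.

We use the following known facts.
\begin{enumerate}
\item[(F1)] A weak*-to-weak continuous operator from $M$ into a Banach space is $\sigma$-strong*-to-norm continuous on bounded sets (Akemann; see \cite[III.5.7]{Ta}).
\item[(F2)] A functional that is $\sigma$-strongly continuous on $B_M$ is normal \cite[II.2.6]{Ta}.
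\item[(F3)] If $M$ is finite, the $\sigma$-strong and $\sigma$-strong* topologies agree on bounded sets \cite[2.5.6]{Sa}.
\item[(F4)] Every operator from $M$ into a separable Banach space is weakly compact \cite{Pf}.
\end{enumerate}

OVMs are countably additive in the strong operator topology. A set is \emph{$E$-null} if $E$ vanishes on all its measurable subsets. Let $E\ne0$, let $X$ be separable, and let $(x_j)$ be dense in $B_X$. By Rybakov's theorem \cite[IX.2]{DU} there are $y_j^*\in B_{Y^*}$ such that $E(\cdot)x_j$ is absolutely continuous with respect to $|y_j^*E(\cdot)x_j|$. Let $\mu$ be the probability measure proportional to
\begin{equation}\label{control}
\sum_j2^{-j}|y_j^*E(\cdot)x_j|.
\end{equation}
Its null sets are the $E$-null sets, and integration against $E$ defines a normal map $\phi_E$ on $L_\infty(\mu)$. A normal dilation of $\phi_E$ gives a dilation system for $E$, with $F(B)=\pi(\chi_B)$. Conversely, any dilation $F$ of $E$ integrates to a bounded homomorphism $\pi$ on the bounded measurable functions, with $\phi_E=S\pi(\cdot)T$.

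\subsection{The minimal dilation}
Following \cite{HLLL}, define a seminorm on $M\otimes X$ by
\[
\Big\|\sum_i a_i\otimes x_i\Big\|_\alpha=\sup_{b\in B_M}\Big\|\sum_i\phi(ba_i)x_i\Big\|,
\]
and let $Z_\alpha$ be the associated Banach space. Left multiplication defines a contractive homomorphism $\pi_\alpha$ on $Z_\alpha$. Together with $T_\alpha x=1\otimes x$ and $S_\alpha(a\otimes x)=\phi(a)x$, it dilates $\phi$. Every dilation satisfies
\begin{equation}\label{minimal}
\Big\|\sum_i a_i\otimes x_i\Big\|_\alpha\le\|S\|\,\|\pi\|\,\Big\|\sum_i\pi(a_i)Tx_i\Big\|.
\end{equation}

\subsection{Interpolation}
We use the construction of Davis, Figiel, Johnson and Pe\l czy\'nski \cite[Lemma 1]{DFJP}, which is applied to dilations in \cite{FHLS} as well.

\begin{lemma}\label{dfjp}
Let $W$ be a closed, bounded, absolutely convex subset of a Banach space $V$. Let $\|\cdot\|_n$ be the gauge of $2^nW+2^{-n}B_V$. Let $D$ be the Banach space of all $v\in V$ with $\|v\|_D^2=\sum_{n\ge1}\|v\|_n^2<\infty$, and let $J:D\to V$ be the inclusion. Then:
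\begin{enumerate}
\item[(i)] $W\subset B_D$ and $\|J\|\le 2\sup_{w\in W}\|w\|+\frac12$;
\item[(ii)] $J^*$ has dense range, and $\|J^*\Lambda\|\le2^n\sup_W|\Lambda|+2^{-n}\|\Lambda\|$ for all $\Lambda\in V^*$ and $n\ge1$;
\item[(iii)] a contraction on $V$ that leaves $W$ invariant is a contraction on $D$;
\item[(iv)] $D$ is reflexive if $W$ is weakly compact.
\end{enumerate}
\end{lemma}

The density in (ii) is equivalent to the injectivity of $J^{**}$, which is proved in \cite{DFJP} along with (iv). The other assertions follow from the definition.

\begin{lemma}\label{module}
Suppose that $\pi_\alpha$ is normal, and let $K\subset B_{Z_\alpha}$ be weakly compact and invariant under $\pi_\alpha(B_M)$. Then there is a reflexive Banach space $D\subset Z_\alpha$, with $K\subset B_D$ and $\|\cdot\|_\alpha\le3\|\cdot\|_D$, on which $\pi_\alpha$ restricts to a contractive normal homomorphism.
\end{lemma}

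\begin{proof}
Apply Lemma \ref{dfjp} to the closed absolutely convex hull of $K$, which is weakly compact by Krein's theorem. The action on $D$ is normal because $J^*$ has dense range.
\end{proof}

\section{Dilation of Operator-valued Measures}

\subsection{Separable dual dilation spaces}
The idea is to approximate the scalar densities of $E$ by finite-rank operators, to interpolate among these, and then to pass to the dual space.

\begin{proof}[Proof of Theorem \ref{A}]
Composing $E$ with a projection onto $X$, we may assume that $X=V^*$ is a separable dual. We may also assume that $\phi=\phi_E$ has norm one. Write $L_p=L_p(\mu)$, and note that $L_1$ is separable.

\emph{Step 1: approximation.} For $y^*\in B_{Y^*}$ define a contraction $g_{y^*}:X\to L_1$ by
\[
\int a\,g_{y^*}x\,d\mu=y^*(\phi(a)x)\qquad(a\in L_\infty).
\]
For fixed $x$ the family $\{g_{y^*}x\}$ is uniformly integrable, since $E(\cdot)x$ is countably additive and absolutely continuous with respect to $\mu$. Let $\mathcal E_n$ be the conditional expectations onto an increasing sequence of finite algebras that generates $\Sigma$ modulo null sets. Let $G_n\subset L_1$ be the range of $\mathcal E_n$, and let $(x_j)$ be dense in $B_X$.

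Since $G_n$ is finite-dimensional, $B(X,G_n)$ is the bidual of the injective tensor product $V\otimes_\varepsilon G_n$. By Helly's lemma there are $h_{n,y^*}\in V\otimes G_n$ with
\[
\|h_{n,y^*}\|\le2,\qquad h_{n,y^*}x_j=\mathcal E_ng_{y^*}x_j\quad(j\le n).
\]
Let $\mathcal H$ be the set of all these operators. For each $x\in X$,
\begin{equation}\label{ui}
\lim_nh_{n,y^*}x=g_{y^*}x\ \text{ in }L_1,\qquad\{hx:h\in\mathcal H\}\text{ is uniformly integrable}.
\end{equation}
As $\mathcal H$ is bounded, it suffices to check this for $x=x_j$. The limit is then clear. The functions with $n\ge j$ are conditional expectations of a uniformly integrable family, and those with $n<j$ form a bounded subset of $G_j$.

\emph{Step 2: the space.} Let $\cK$ be the closure of $V\otimes L_1$ in $B(X,L_1)$. The algebra $L_\infty$ acts contractively on $\cK$ by multiplication. Let $W\subset\cK$ be the closed absolutely convex hull of $\{bh:b\in B_{L_\infty},\ h\in\mathcal H\}$. Take $D$ and $J:D\to\cK$ from Lemma \ref{dfjp}, and put $Z=D^*$. Regard $a\otimes x$ as the functional $k\mapsto\int a\,kx\,d\mu$ on $\cK$, and set $\theta(a,x)=J^*(a\otimes x)$.

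Give $Q=B_{L_\infty}\times B_X$ the separable metric $d=\|a-a'\|_1+\|x-x'\|$. We have
\[
\sup_W|a\otimes x-a'\otimes x'|\le\sup_{h\in\mathcal H}\int|a-a'|\,|hx|\,d\mu+2\|x-x'\|.
\]
By \eqref{ui}, the right side tends to zero as $(a',x')\to(a,x)$. Lemma \ref{dfjp}(ii) now shows that $\theta:(Q,d)\to Z$ is norm continuous.

The product of the weak* topologies makes $Q$ compact and metrizable. This topology is coarser than that of $d$, and closed $d$-balls are closed in it. Hence the two topologies have the same Borel sets. The map $k\mapsto\big((a,x)\mapsto\int a\,kx\,d\mu\big)$ embeds $\cK$ isometrically in the continuous functions on this compact space. So each $\Lambda\in\cK^*$ is represented by a finite Borel measure $m$ on $Q$. The function $\theta$ is Bochner integrable, and testing on $D$ gives
\[
J^*\Lambda=\int_Q\theta\,dm.
\]
Since $J^*$ has dense range, the span of $\theta(Q)$ is dense in $Z$. In particular $Z$ is separable.

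\emph{Step 3: the dilation.} Let $\pi(b)$ be the adjoint of multiplication by $b$ on $D$. Then $\pi$ is a unital contractive homomorphism and $\pi(b)\theta(a,x)=\theta(ba,x)$. Put $F(B)=\pi(\chi_B)$. If $B_n\downarrow\emptyset$, the continuity of $\theta$ gives $F(B_n)\theta(a,x)\to0$. By density, $F$ is countably additive.

Since $W\subset B_D$, the limit in \eqref{ui} gives
\[
\Big\|\sum_i\theta(a_i,x_i)\Big\|\ge\sup_{y^*}\lim_n\Big|\sum_i\int a_i\,h_{n,y^*}x_i\,d\mu\Big|=\Big\|\sum_i\phi(a_i)x_i\Big\|.
\]
Hence $S\theta(a,x)=\phi(a)x$ defines a contraction $S:Z\to Y$. With $Tx=\theta(1,x)$ we get $E(B)=SF(B)T$.

\emph{Necessity.} Let $E(\Omega)=I$ and let $Z$ be a separable dual dilation space. Then $SF(\Omega)T=I$, so $X$ is isomorphic to a complemented subspace of $Z$. Take $x_j$, $y_j^*$ and $\mu$ as in \eqref{control}. The set $\{(F(B)Tx_j)_j:B\in\Sigma\}\subset Z^{\N}$ is separable, and
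\[
|y_j^*E(\cdot)x_j|(A\triangle B)\le\|S\|\,\|\pi\|\,\|F(A)Tx_j-F(B)Tx_j\|.
\]
So $\Sigma$ is separable for the pseudometric $\mu(A\triangle B)$. It is therefore countably generated modulo null sets.
\end{proof}

Example \ref{L1} shows that, for arbitrary $Y$, a dilation space without $c_0$ need not exist if we only assume that $X$ does not contain $c_0$.

\begin{problem}
Does every OVM with values in $B(X)$, where $X$ does not contain $c_0$, have a dilation space that does not contain $c_0$?
\end{problem}

\subsection{Measures on a Hilbert space}
The next construction uses a square variation norm in the manner of James. We state it for general $M$, since it is needed again in Section 3.

\begin{proposition}\label{james}
Let $\phi:M\to B(H,Y)$ be a contraction, and let $(e_j)$ be an orthonormal basis of $H$. Suppose that for each $j$ there is a seminorm $p_j$ on $M$ with
\[
p_j(1)\le1,\qquad p_j(ba)\le\|b\|p_j(a),\qquad\|a\otimes e_j\|_\alpha\le3p_j(a).
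\]
Suppose also that the associated Banach space $R_j$ is reflexive and that left multiplication on $R_j$ is normal. Then $\phi$ has a normal dilation on a dual space $Z$ with the RNP. The space $Z$ has an unconditional decomposition into submodules $Z_j$, each $\sqrt{10}$-isomorphic to $R_j$ as a module, and
\begin{equation}\label{lower}
\sum_k\|P_{A_k}z\|^2\le\|z\|^2\qquad\text{for disjoint }A_k.
\end{equation}
\end{proposition}

\begin{proof}
For a finite sum $f=\sum_ja_j\otimes e_j$ put $P_Af=\sum_{j\in A}a_j\otimes e_j$ and
\[
\|f\|^2=\sum_jp_j(a_j)^2+\sup\sum_k\|P_{A_k}f\|_\alpha^2,
\]
where the supremum is over finite families of disjoint sets. Let $Z$ be the associated Banach space and $Z_j$ the closure of $M\otimes e_j$. Inequality \eqref{lower} is immediate, and
\[
p_j(a)\le\|a\otimes e_j\|\le\sqrt{10}\,p_j(a).
\]
Left multiplication is contractive. It is normal on each $Z_j$, and hence on $Z$. Since $\|P_A(1\otimes x)\|_\alpha^2\le\sum_{j\in A}|\langle x,e_j\rangle|^2$, the map $Tx=1\otimes x$ extends to $H$ with $\|T\|\le\sqrt2$. Since $\|f\|\ge\|f\|_\alpha$, the map $S(a\otimes x)=\phi(a)x$ extends to a contraction on $Z$. This gives the dilation.

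By \eqref{lower} the decomposition is boundedly complete. A space with a boundedly complete decomposition into reflexive spaces is a dual space. Every separable subspace of $Z$ lies in the closed span of separable closed subspaces $Z_j'\subset Z_j$, and this span is a separable dual for the same reason. So $Z$ has the RNP \cite[III.3]{DU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume that $\|\phi_E\|=1$. The little Grothendieck theorem \cite[Chapter 3]{DJT} gives states $f_j$ on $L_\infty(\mu)$ with
\[
\|\phi_E(a)e_j\|\le3f_j(|a|^2)^{1/2}.
\]
By the Yosida--Hewitt theorem, the singular part of $f_j$ vanishes on a sequence of sets $B_n\uparrow\Omega$. Apply the inequality to $a\chi_{B_n}$ and let $n\to\infty$. We see that $f_j$ may be replaced by its normal part, which is a measure $\mu_j\ll\mu$ of mass at most one. Now apply Proposition \ref{james} with $p_j(a)=\|a\|_{L_2(\mu_j)}$.

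Suppose that $(z_n)\subset Z$ is equivalent to the unit vector basis of $c_0$, or of $\ell_p$ with $p>2$. By Pitt's theorem each $P_{\{1,\dots,m\}}$ is compact on its closed span. So a subsequence of $(z_n)$ is equivalent to a seminormalized block sequence. By \eqref{lower}, a sum of $k$ of its terms has norm at least $c\sqrt k$ for some fixed $c>0$, which is a contradiction.
\end{proof}

\subsection{Lattice dilations}
The summands in Theorem \ref{B} are lattices, but in general $Z$ cannot be one.

\begin{theorem}\label{lattice}
If an OVM $E:\Sigma\to B(H)$ has a dilation space that is isomorphic to a complemented subspace of a Banach lattice, then $E$ has a Hilbertian dilation.
\end{theorem}

\begin{proof}
Extending $F$ and $S$ by zero on a complement, we may assume that $Z$ is a lattice. Take a finite measurable partition $(B_i)$, contractive matrices $A_i$, and finite families $(x_j)$, $(y_l)$ in $H$ with $\sum\|x_j\|^2=\sum\|y_l\|^2=1$. Put $z_{ij}=F(B_i)Tx_j$ and $z^*_{il}=\langle SF(B_i)\,\cdot\,,y_l\rangle$. The lattice Cauchy--Schwarz inequality \cite[1.d.2]{LT} gives
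\begin{align*}
\Big|\sum_{i,j,l}A_i(l,j)\langle E(B_i)x_j,y_l\rangle\Big|
&=\Big|\sum_{i,l}z_{il}^*\Big(\sum_jA_i(l,j)z_{ij}\Big)\Big|\\
&\le\Big\|\Big(\sum|z_{ij}|^2\Big)^{1/2}\Big\|\,\Big\|\Big(\sum|z^*_{il}|^2\Big)^{1/2}\Big\|.
\end{align*}
Apply the lower Khintchine inequality twice, in the lattice functional calculus. With an absolute constant $\kappa$, the first factor is at most
\[
\kappa\,\Av\Big\|\sum\varepsilon_i\delta_jz_{ij}\Big\|=\kappa\,\Av\Big\|\pi\Big(\sum\varepsilon_i\chi_{B_i}\Big)T\sum\delta_jx_j\Big\|\le\kappa\|\pi\|\,\|T\|.
\]
Likewise the second is at most $\kappa\|\pi\|\,\|S\|$. So $\phi_E$ is completely bounded, and it has the form $V_1^*\rho(\cdot)V_2$ for a $*$-representation $\rho$ \cite[Theorem 8.4]{Pa}. Since $\phi_E$ is normal, $\rho$ may be replaced by its normal part.
\end{proof}

Every framing dilates to an unconditional basis \cite{CHL}. Theorem \ref{lattice} therefore contains the theorem of Tselishchev \cite{Ts} that framings of a Hilbert space induce completely bounded measures. (His result corrects \cite[Theorem E]{HLLL}, which we do not use.) The double use of Khintchine's inequality appears in his proof. For spaces with property $(\alpha)$, a related matricial estimate is due to Kriegler and Le Merdy \cite{KL}.

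\section{Dilations of Maps}

\subsection{Normal and separable dilations}
We first treat a single map. The implication (ii)$\Rightarrow$(iii) below follows the argument for \cite[Theorem I]{HLLL}.

\begin{theorem}\label{criterion}
For a normal map $\phi:M\to B(X,Y)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\phi$ has a normal dilation;
\item[(ii)] $\|\phi(a_i)x\|\to0$ whenever $x\in X$ and $a_i\to0$ $\sigma$-strongly in $B_M$;
\item[(iii)] $\pi_\alpha$ is normal.
\end{enumerate}
If $M_*$ and $X$ are separable, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\phi$ has a dilation on a separable space.
\end{enumerate}
Conditions {\rm(i)--(iii)} always hold when $M$ is finite.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Write $a_i=u_i|a_i|$. Then $|a_i|\to0$ $\sigma$-strongly*, so (F1) gives
\[
\|\phi(a_i)x\|\le\|S\|\,\|\pi\|\,\|\pi(|a_i|)Tx\|\to0.
\]

(ii)$\Rightarrow$(iii). Let $a_i\to0$ $\sigma$-strongly in $B_M$, and let $c\in B_M$. For any choice of $b_i\in B_M$ we have $b_ia_ic\to0$ $\sigma$-strongly. Hence $\|a_ic\otimes x\|_\alpha\to0$. By density $\pi_\alpha(a_i)z\to0$ for every $z\in Z_\alpha$, and (F2) applies. The implication (iii)$\Rightarrow$(i) is trivial.

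(iii)$\Rightarrow$(iv). The ball $B_M$ is weak* separable. So each orbit $\pi_\alpha(B_M)(1\otimes x)$ is weakly separable, and hence norm separable.

(iv)$\Rightarrow$(iii). By (F4) and \eqref{minimal}, the operator $a\mapsto a\otimes x$ from $M$ to $Z_\alpha$ is weakly compact. The functionals $z\mapsto y^*(S_\alpha\pi_\alpha(b)z)$ separate the points of $Z_\alpha$, so they determine the weak topology on weakly compact sets. Their compositions with this operator are normal. Thus the operator is weak*-to-weak continuous on $B_M$, and (iii) follows.

If $M$ is finite, (ii) follows from (F1) and (F3).
\end{proof}

\begin{theorem}\label{finite}
If $M$ is finite, every normal map $\phi:M\to B(H,Y)$ has a normal dilation on a dual space with the RNP. This space is separable if $M_*$ is separable.
\end{theorem}

\begin{proof}
Assume that $\|\phi\|\le1$. By Theorem \ref{criterion}, the set $\pi_\alpha(B_M)(1\otimes e_j)$ is weakly compact. Lemma \ref{module} gives a reflexive module $D_j$. Apply Proposition \ref{james} with $p_j(a)=\|a\otimes e_j\|_{D_j}$. Separability follows as in (iii)$\Rightarrow$(iv) above.
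\end{proof}

\subsection{Reflexive dilations}
For $M=\ell_\infty$, the following result is essentially contained in \cite{FHLS}.

\begin{theorem}\label{reflexive}
Let $M$ be an $\ell_\infty$-sum of matrix algebras and let $X$ be reflexive. Then every normal map $\phi:M\to B(X,Y)$ has a normal dilation on a reflexive space.
\end{theorem}

\begin{proof}
Assume that $\|\phi\|\le1$. On $B_M$ the weak* and $\sigma$-strong* topologies both coincide with coordinatewise convergence. The maps $a\mapsto\phi(a)x$ and $a\mapsto\phi(a)^*y^*$ are weak*-to-weak continuous, the second because $X$ is reflexive. By (F1) both are weak*-to-norm continuous on $B_M$.

Give $Q=B_M\times B_{Y^*}$ the product of the weak* topologies. The continuity of the first map shows that sending $a\otimes x$ to the function $(b,y^*)\mapsto y^*(\phi(ba)x)$ embeds $Z_\alpha$ isometrically in $C(Q)$. The continuity of the second shows that $(a,x)\mapsto a\otimes x$ is continuous from the compact space $(B_M,w^*)\times(B_X,w)$ into $C(Q)$ with the pointwise topology. Its range $K$ is bounded and pointwise compact. By Grothendieck's criterion, $K$ is weakly compact.

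Since $M$ is finite, $\pi_\alpha$ is normal, and Lemma \ref{module} gives a reflexive module $D$. The operator $T_\alpha$ is bounded into $D$, and $S_\alpha$ is bounded on $D$.
\end{proof}

\subsection{The classification}
Call a von Neumann algebra $N$ a \emph{retract} of $M$ if there are a normal $*$-homomorphism $\iota:N\to M$ and a normal contraction $\rho:M\to N$ with $\rho\iota=\mathrm{id}$. If $(\pi,S,T)$ dilates $\phi\rho$, then $(\pi\iota,S,T)$ dilates $\phi$ on the same space. So counterexamples pass from $N$ to $M$, for Jordan dilations as well.

\begin{lemma}\label{retract}
\begin{enumerate}
\item[(i)] If $M$ is not finite, $B(\ell_2)$ is a retract of $M$.
\item[(ii)] If $M$ is finite but not an $\ell_\infty$-sum of matrix algebras, $L_\infty(\{\pm1\}^{\N})$ is a retract of $M$.
\item[(iii)] If $M$ is infinite-dimensional, $\ell_\infty$ is a retract of $M$.
\end{enumerate}
\end{lemma}

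\begin{proof}
(i) $M$ contains an infinite system of nonzero matrix units $(e_{ij})$, which defines $\iota$. Take a normal state $\omega$ with $\omega(e_{11})=1$, and put $\rho(a)=(\omega(e_{1i}ae_{j1}))_{ij}$.

(ii) Some nonzero central summand of $M$ has a faithful normal tracial state and no minimal projections. Repeated halving of projections embeds $L_\infty(\{\pm1\}^{\N})$ in it, preserving the trace. Let $\rho$ be compression to this summand followed by the trace-preserving conditional expectation.

(iii) Take orthogonal nonzero projections $p_k$ and normal states $\omega_k$ with $\omega_k(p_k)=1$. Put $\iota(c)=\sum c_kp_k$ and $\rho(a)=(\omega_k(a))_k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{D} and \ref{E}]
The positive assertions follow from Theorems \ref{criterion}, \ref{finite} and \ref{reflexive}, and from the fact that a linear map on a finite-dimensional $M$ is completely bounded. For the negative assertions we combine Lemma \ref{retract} with Section 4. Theorem \ref{D}(i) follows from Example \ref{transpose}. Theorem \ref{D}(ii) follows from Examples \ref{transpose} and \ref{ell1}. Theorem \ref{D}(iii) follows from the proof of Theorem \ref{C}. Theorem \ref{E} follows from Theorem \ref{jordan}.
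\end{proof}

\section{Examples}

\subsection{Three short examples}
The transpose map is used in \cite{HLLL2} as a map with no Hilbertian dilation. In fact all its dilation spaces are very large.

\begin{example}\label{transpose}
Let $\phi(a)=a^\top$ on $B(\ell_2)$, and let $x$ be a unit vector. Then
\[
\|a\otimes x\|_\alpha=\sup_{\|b\|\le1}\|a^\top b^\top x\|=\|a\|.
\]
By \eqref{minimal}, in every dilation the map $a\mapsto\pi(a)Tx$ is an isomorphic embedding of $B(\ell_2)$ into $Z$. So $Z$ is neither separable nor reflexive. Also $\pi$ is not normal, since otherwise this embedding would be weakly compact.
\end{example}

\begin{example}\label{L1}
Let $(r_k)$ be the Rademacher functions. Define $E:2^{\N}\to B(L_1[0,1],c_0)$ by $E(B)x=(\chi_B(k)\int xr_k)_k$. In any dilation system put $z_k=F(\{k\})Tr_k$. For $t\in\{\pm1\}^n$ the function $x_t=\prod_{k\le n}(1+t_kr_k)$ has norm one, and
\[
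\sum_{k\le n}c_kz_k=\Av_t\,\pi\Big(\sum_{k\le n}c_kt_k\chi_{\{k\}}\Big)Tx_t.
\]
This has norm at most $\|\pi\|\,\|T\|\max|c_k|$. Since $Sz_k$ is the $k$th unit vector of $c_0$, the sequence $(z_k)$ spans a copy of $c_0$ in $Z$.
\end{example}

The next lemma produces maps between Hilbert spaces whose dilation norms all dominate a prescribed family of functionals.

\begin{lemma}\label{realize}
Let $\nu$ be a finite measure on $\Omega_0$, and let $g_m:H\to L_1(\nu)$, $m\in I$, be a countable family of operators. Suppose that
\begin{equation}\label{type2}
\sum_m\Big|\int b_m\,g_mx\,d\nu\Big|^2\le C^2\|x\|^2\qquad\text{whenever }\sum_m|b_m|^2\le1.
\end{equation}
Then there is a normal map $\phi:L_\infty(\Omega_0\times\{\pm1\}^I)\to B(H,\ell_2(I))$ with $\|\phi\|\le C$, every dilation of which satisfies
\begin{equation}\label{dominate}
\Big|\sum_i\int a_i\,g_mx_i\,d\nu\Big|\le\|S\|\,\|\pi\|\,\Big\|\sum_i\pi(a_i)Tx_i\Big\|
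\end{equation}
for all $m\in I$, $x_i\in H$ and $a_i\in L_\infty(\Omega_0)$.
\end{lemma}

\begin{proof}
Let $r_m$ be the coordinate functions on $\{\pm1\}^I$. Put $a^{(m)}(\omega)=\Av_t\,a(\omega,t)r_m(t)$ and
\[
\phi(a)x=\Big(\int a^{(m)}\,g_mx\,d\nu\Big)_{m\in I}.
\]
Bessel's inequality gives $\sum_m|a^{(m)}|^2\le\|a\|_\infty^2$, so $\|\phi\|\le C$. The coordinates of $\phi(\cdot)x$ are normal, so $\phi$ is normal. The sum on the left of \eqref{dominate} is the $m$th coordinate of $S\pi(r_m)\sum_i\pi(a_i)Tx_i$.
\end{proof}

A measure on $\ell_2$ without reflexive dilations was first given in \cite{FHLS}. We include a short construction for use in Theorem \ref{D}.

\begin{example}\label{ell1}
Let $\Omega_0=\{\pm1\}^{\N}$, with Haar measure and coordinate functions $s_j$. For each finite sequence of signs $\sigma=(\sigma_1,\dots,\sigma_n)$ define $g_\sigma x=\sum_{j\le n}\sigma_jx_js_j$ on $\ell_2$. These are contractions into $L_2$, so \eqref{type2} holds with $C=1$. In any dilation of the resulting map, \eqref{dominate} gives
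\[
\frac12\sum|c_j|\le\sup_\sigma\Big|\sum\sigma_jc_j\Big|\le\|S\|\,\|\pi\|\,\Big\|\sum c_j\pi(s_j)Te_j\Big\|.
\]
So $Z$ contains $\ell_1$.
\end{example}

\subsection{A measure with no dilation of finite cotype}
Recall that $Z$ has cotype $q<\infty$ if $(\sum\|z_i\|^q)^{1/q}\le C\,\Av\|\sum\varepsilon_iz_i\|$ for all finite families. By the Maurey--Pisier theorem \cite[Theorem 14.1]{DJT}, a space with no finite cotype contains the spaces $\ell_\infty^n$ uniformly.

The plan is as follows. Finite cotype forces certain vectors of $Z$ to be small. We arrange that these vectors account for all the higher-order terms of a Riesz product, and then the linear terms contradict the cotype inequality. The idea of producing $\ell_\infty^n$ by making part of a space negligible was suggested by the interpolation examples of Garling and Montgomery-Smith \cite{GM}.

\begin{proof}[Proof of Theorem \ref{C}]
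Fix $n\ge2$ and put $N=2^{n^2}$.

\emph{Step 1: the multipliers.} For $A\subset\{1,\dots,n\}$ with $|A|\ge2$, and $s\in\{\pm1\}^A$, the polynomial
\[
\Delta_{A,s}(t)=\sum_{k,l\in A,\ k<l}s_ks_l(t_k-t_l)^2
\]
is nonzero, as one sees from the coefficient of $t_kt_l$. Choose integers $t_1,\dots,t_n$ at which none of these polynomials vanishes. Then choose a prime $p\ge nN^6$ that divides none of their values.

Let $G=\mathbb F_p^2$, let $e_p$ be the standard additive character of $\mathbb F_p$, and let $\gamma_\xi(\omega)=e_p(\xi\cdot\omega)$. For a function $m$ on $G$ write $\widehat m(u)=\Av_\xi\,m(\xi)\gamma_\xi(u)$. Define
\[
m_k(\xi)=\operatorname{Re}e_p\big((\xi_1+t_k\xi_2)^2\big),\qquad m_A=\prod_{k\in A}m_k.
\]
These functions have three properties.
\begin{enumerate}
\item[(a)] $|m_k|\le1$ and $\Av\,m_k^2\ge\frac12-\frac1{2\sqrt p}\ge\frac14$, by the formula for the modulus of a Gauss sum.
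\item[(b)] $\widehat{m_k}$ is supported on the $p$ multiples of $(1,t_k)$.
\item[(c)] $\|\widehat{m_A}\|_\infty\le1/p$ when $|A|\ge2$.
\end{enumerate}
For (c), note that $m_A$ is the average over $s$ of $e_p\big(\sum_{k\in A}s_k(\xi_1+t_k\xi_2)^2\big)$. The quadratic form in the exponent has determinant $\Delta_{A,s}(t)\ne0$ in $\mathbb F_p$. So each of these functions has all its Fourier coefficients of modulus $1/p$.

Use counting measure for $\ell_2(G)$ and normalized counting measure for $L_r(G)$. The vectors $v_\xi=\gamma_\xi/p$ form an orthonormal basis of $\ell_2(G)$. Define contractions $U_k:\ell_2(G)\to L_2(G)$ by $U_kv_\xi=m_k(\xi)\gamma_\xi$. Then $U_k\delta_j=p\,\widehat{m_k}(\cdot-j)$. By (b) this function is supported on a set of measure $1/p$, so
\begin{equation}\label{sparse}
\|U_k\delta_j\|_1\le p^{-1/2}.
\end{equation}

\emph{Step 2: the map.} Let $H_n=\ell_2(G^N)$. A \emph{line in direction $d$} is a subset $L$ of $G^N$ obtained by fixing every coordinate except the $d$th. We identify $L$ with $G$, and write $x_L\in\ell_2(G)$ for the restriction of $x\in H_n$ to $L$. The lines in one direction partition $G^N$, and two distinct lines have at most one common point.

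Let $\Omega_0=\{1,\dots,N\}\times G$, with normalized counting measure on each copy of $G$. For a line $L$ in direction $d$ and $k\le n$, let $g_{L,k}x$ equal $U_kx_L$ on $\{d\}\times G$ and zero elsewhere. We claim that this family satisfies \eqref{type2} with $C^2=5$.

Let $\|x\|=1$ and $\sum|b_{L,k}|^2\le1$. We may regard $b_{L,k}$ as a function on the copy of $G$ given by the direction of $L$. For each direction, the numbers $\|b_{L,k}\|_2^2$ then sum to at most $1$.

Call $L$ \emph{heavy} if $\|x_L\|^2>1/N$. The lines that are not heavy contribute at most $1/N$ per direction to \eqref{type2}, and so at most $1$ in all. There are at most $N^2$ heavy lines. Hence the set $\Gamma$ of points lying on two or more heavy lines has at most $N^4$ elements. Put $x'=x\chi_\Gamma$ and $x''=x-x'$. Then
\[
\sum_{L\text{ heavy}}\sum_k\Big|\int b_{L,k}\,U_kx_L''\Big|^2\le\sum_{L\text{ heavy}}\|x_L''\|^2\le1.
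\]
Also $\|x'\|_{\ell_1}\le N^2$, so \eqref{sparse} gives
\[
\sum_{L\text{ heavy}}\sum_k\Big|\int b_{L,k}\,U_kx_L'\Big|^2\le nN^2\cdot\frac{N^4}p\le1.
\]
The heavy lines therefore contribute at most $4$, and the claim follows.

Lemma \ref{realize} gives a map $\phi_n$ of norm at most $\sqrt5$ on the functions on a finite set $\Omega_n$. Let $\phi(a)=\bigoplus_n\phi_n(a|_{\Omega_n})$. After identifying $\bigsqcup_n\Omega_n$ with $\N$ and both Hilbert sums with $\ell_2$, this is a normal map $\ell_\infty\to B(\ell_2)$. Adding one atom with value $I-\phi(1)$ gives a probability OVM $E$. Any dilation of $E$ restricts to a dilation of $\phi$.

\emph{Step 3: small vectors.} Suppose that $(\pi,S,T)$ dilates $\phi$ on a space $Z$ of cotype $q<\infty$. Below, $c$ denotes positive constants that do not depend on $n$. Let $1_d$ be the indicator of the part of $\Omega_n$ lying over $\{d\}\times G$. For each $j\in G^N$ the cotype inequality gives $\sum_d\|\pi(1_d)T\delta_j\|^q\le c$. Averaging over $d$ and $j$, we find a direction $d$ and a line $L$ in that direction with
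\begin{equation}\label{small}
p^{-2}\sum_{j\in L}\|\pi(1_d)T\delta_j\|\le cN^{-1/q}.
\end{equation}
From now on, functions on $G$ are regarded as functions on $\Omega_n$ supported over $\{d\}\times G$, and $\ell_2(G)$ is regarded as $\ell_2(L)$. For a function $m$ on $G$ put
\[
z(m)=\Av_\xi\,m(\xi)\,\pi(\overline{\gamma_\xi})Tv_\xi=\sum_{j\in L}\pi\big(p^{-1}\widehat m(j-\cdot)\big)T\delta_j.
\]
The first expression gives $\|z(m)\|\le c\,\Av|m|$. Together with \eqref{dominate} for $g_{L,k}$, it also gives
\[
c\|z(m_k)\|\ge\Av_\xi\,m_k(\xi)\int\overline{\gamma_\xi}\,U_kv_\xi=\Av\,m_k^2\ge\tfrac14.
\]
The second expression, together with (c) and \eqref{small}, gives
\[
\|z(m_A)\|\le cN^{-1/q}\qquad(|A|\ge2).
\]

\emph{Step 4: the Riesz product.} For $\varepsilon\in\{\pm1\}^n$ let $R_\varepsilon=\prod_k(1+\varepsilon_km_k)$. Then $R_\varepsilon\ge0$ and $\Av_\varepsilon R_\varepsilon=1$ pointwise. Hence $\Av_\varepsilon\|z(R_\varepsilon)\|\le c$. Expanding the product, we have
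\[
\sum_k\varepsilon_kz(m_k)=z(R_\varepsilon)-z(1)-\sum_{|A|\ge2}\Big(\prod_{k\in A}\varepsilon_k\Big)z(m_A).
\]
A second use of the cotype inequality now gives
\[
n^{1/q}\le c\,\Av_\varepsilon\Big\|\sum_k\varepsilon_kz(m_k)\Big\|\le c\big(1+2^{\,n-n^2/q}\big).
\]
This is false for large $n$.
\end{proof}

\subsection{A map with no normal Jordan dilation}
The obstruction here is the unboundedness of the triangular projection \cite{KP}.

\begin{theorem}\label{jordan}
There are separable Banach spaces $X,Y$ and a normal map $\phi:B(\ell_2)\to B(X,Y)$ that is not of the form $S\pi(\cdot)T$ for any bounded normal Jordan homomorphism $\pi$. The same then holds for the map $a\mapsto\big((x,y)\mapsto(0,\phi(a)x)\big)$ into $B(X\oplus Y)$.
\end{theorem}

\begin{proof}
Index the basis of $\ell_2$ by the tree $\bigcup_{l\ge1}\N^l$, and let $e_{uv}$ be the matrix units. For a node $u$ and an integer $r>|u|$, let $x_{u,r}$ be the matrix with entry $1$ at $(u,v)$ for every descendant $v$ of $u$ on level $r$, and with all other entries zero. For an infinite branch $\beta$, let $x_\beta$ be the restriction of a matrix $x$ to $\beta\times\beta$.

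Let $X$ be the completion of the span of all $x_{u,r}$ and $x_{u,r}^\top$ in the norm $\sup_\beta\|x_\beta\|_1$, where $\|\cdot\|_1$ is the trace norm. Define a bounded function on the set of branches by
\[
(\phi(a)x)(\beta)=\sum_{u,v\in\beta}a_{uv}x_{uv},
\]
and let $Y$ be the closed span of these functions in the supremum norm. Then $\|\phi\|\le1$. For each generator $x$, the map $a\mapsto\phi(a)x$ factors boundedly through one row or one column of $a$. So $\phi$ is normal and $Y$ is separable.

Suppose that $\phi=S\pi(\cdot)T$ with $\pi$ a bounded normal Jordan homomorphism. By Jacobson and Rickart \cite{JR}, a Jordan homomorphism on a unital ring of $k\times k$ matrices, $k\ge2$, is the sum of a homomorphism $\pi_1$ and an antihomomorphism $\pi_2$ whose ranges annihilate each other. This applies to $B(\ell_2)\cong M_k(B(\ell_2))$. Since $\pi_i=\pi_i(1)\pi(\cdot)$, both parts are linear, bounded and normal. Put $\phi_i=S\pi_i(\cdot)T$. The maps $\phi_1$ and $a\mapsto\phi_2(a^\top)$ have normal dilations. So Theorem \ref{criterion} gives, for fixed $u$ and $x$,
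\begin{equation}\label{forced}
\phi_1(e_{uv})x\to0\quad\text{and}\quad\phi_2(e_{vu})x\to0
\end{equation}
as $v$ runs through distinct nodes.

Fix $n$. We choose the first nodes $u_1,\dots,u_n$ of a branch $\beta$ inductively. For $l<r\le n$ write $w_{lr}=x_{u_l,r}$ and $w_{rl}=x_{u_l,r}^\top$. Both depend only on $u_l$ and $r$. By \eqref{forced} we can choose the child $u_r$ of $u_{r-1}$ so that
\[
\|\phi_1(e_{u_lu_r})w_{lr}\|\le\tfrac14,\qquad\|\phi_2(e_{u_ru_l})w_{rl}\|\le\tfrac14\qquad(l<r).
\]
For $l\ne r$ put $c_{lr}=(\phi_1(e_{u_lu_r})w_{lr})(\beta)$. Since $(\phi(e_{u_lu_r})w_{lr})(\beta)=1$, we have $|c_{lr}|\le\frac14$ for $l<r$ and $|c_{lr}-1|\le\frac14$ for $l>r$.

For $\varepsilon,\delta\in\{\pm1\}^n$ let
\[
a=\sum_{l\ne r}\frac{\varepsilon_l\delta_r}{l-r}\,e_{u_lu_r},\qquad x=\sum_{l\ne r}\varepsilon_l\delta_r\,w_{lr}.
\]
Hilbert's inequality gives $\|a\|\le4$. Suppose that a branch $\beta'$ contains exactly the first $m$ of the nodes $u_1,\dots,u_n$. Up to signs on rows and columns, $x_{\beta'}$ is the $n\times n$ matrix of ones, minus its lower right $(n-m)\times(n-m)$ corner, minus a diagonal projection of rank $m$. So $\|x\|\le2n$. Averaging $(\phi_1(a)x)(\beta)$ over $\varepsilon$ and $\delta$, we obtain
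\[
8n\|\phi_1\|\ge\operatorname{Re}\sum_{l\ne r}\frac{c_{lr}}{l-r}\ge\frac12\sum_{l>r}\frac1{l-r}\ge\frac n2(\log n-1).
\]
This is false for large $n$.
\end{proof}

The restriction of this map to the projections is a bounded, countably additive quantum measure. By the Bunce--Wright theorem \cite{BW}, a bounded, countably additive, idempotent-valued dilation of it would extend to a normal Jordan homomorphism. This gives the negative answer to the question of \cite{HHLL}. The spaces in the example are not Hilbert spaces, and we have not settled the following case.

\begin{problem}
Does every normal map from a von Neumann algebra into $B(H)$ have a normal Jordan dilation?
\end{problem}

\end{document}
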